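\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbH{\mathbb{H}}
\def\bbF{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\bH{\mathbf{H}}
\def\gr{\mathrm{gr}}
\def\lk{\mathrm{lk}}

\begin{document}

\title[Residual finiteness of hyperplane complements]
{Residual finiteness of hyperplane complements: orthogonal arrangements, hyperbolic manifolds, and orbifold braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E26, 20F36, 20F65, 57M12}
\maketitle

\begin{abstract}
We study the complement of an orthogonal arrangement of totally geodesic submanifolds of codimension two in a nonpositively curved manifold. If the manifold is simply connected, we show that the fundamental group of the complement is residually a finite $p$-group for every prime $p$. We then give a criterion for residual finiteness in general. It applies to every orthogonal arrangement in a closed hyperbolic manifold with virtually compact special fundamental group. It also applies to orbifold braid groups with cone points of order two, when there are two strands or two cone points.
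\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold of nonpositive curvature, and let $S\subset M$ be a union of totally geodesic submanifolds of codimension two which cross at right angles. The space $M\setminus S$ is called a {\em hyperplane complement}. It is aspherical by a theorem of Allcock \cite{All00}, and it has been studied in complex hyperbolic geometry \cite{ACT02,Bel12a} and in real hyperbolic geometry \cite{Bel12b}. This paper concerns the question of when $\pi_1(M\setminus S)$ is {\em residually finite}. The answer is not always positive, even if $M$ is compact and locally symmetric: Toledo \cite{Tol93} used such a complement to construct the first projective variety whose fundamental group is not residually finite. Belegradek asked the question for complex hyperbolic manifolds \cite[Question 1.5]{Bel12a}. In his setting a positive answer would follow if all hyperbolic groups were residually finite, but a counterexample to that statement has recently been announced \cite{Ope26}.

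Let us explain where the difficulty lies. There is an exact sequence
\[
1\longrightarrow K\longrightarrow \pi_1(M\setminus S)\longrightarrow \pi_1(M)\longrightarrow 1,
\]
where $K$ is normally generated by the {\em meridians} of $S$. Its elements can be detected only by covers which are branched along $S$. Cyclic branched covers were constructed by Gromov and Thurston \cite{GT87} for real hyperbolic manifolds, and by Stover and Toledo \cite{ST22} for complex hyperbolic ones. They detect powers of meridians, but not commutators of meridians. Moreover, $K$ is not free when components of $S$ cross, and then the residual finiteness of $K$ itself is not evident.

We obtain the following results.

(a). The kernel $K$ is always residually a finite $p$-group, for every prime $p$ (Theorem \ref{thm:kernel}). This holds in any dimension, with no assumption on $\pi_1(M)$.

(b). The whole group is residually finite, provided that finite covers of $M$ separate the components of $S$ in a suitable sense and kill $H^2(M;\bbF_2)$ and $H^1$ of those components (Theorem \ref{thm:criterion}).

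(c). The criterion gives an unconditional answer in two settings.
\begin{itemize}
\item[(1).] The group $\pi_1(M\setminus S)$ is residually finite for every $S$ when $M$ is a closed hyperbolic manifold with virtually compact special fundamental group, for instance an arithmetic manifold of simplest type (Theorem \ref{thm:hyperbolic}). The components of $S$ may cross each other and themselves.
\item[(2).] The two-strand braid group of a hyperbolic $2$-orbifold with cone points of order two is residually finite, for any genus and any number of cone points (Theorem \ref{thm:twostrands}). So are the braid groups on any number $n\ge3$ of strands of a surface other than the sphere with two such cone points (Theorem \ref{thm:twocones}).
\end{itemize}

The groups in (2) were introduced in \cite{All02}. The usual proof of residual finiteness for surface braid groups does not apply to them, because the Fadell--Neuwirth sequence fails to be exact in the presence of cone points \cite{Fle23}.

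We do not settle Belegradek's question for complex hyperbolic manifolds. For closed $M$, our results settle it for the kernel $K$, and reduce the rest to two properties of the lattice $\pi_1(M)$ alone, which are not known to hold (Remark \ref{rem:complex}).

The paper is arranged in three parts. Section 2 proves (a) by opening a loop in a tower of cyclic branched covers. Section 3 proves (b) by computing the nilpotent quotients of the fundamental groups of the finite covers of $M\setminus S$, in the limit over all covers of $M$. Section 4 verifies the criterion in the two settings of (c).

\section{Orthogonal arrangements and branched covers}

\subsection{Orthogonal arrangements}

Let $Y$ be a complete, simply connected Riemannian manifold of nonpositive sectional curvature.

\begin{defn}
An {\em orthogonal arrangement} in $Y$ is a locally finite set $\cA$ of complete, connected, totally geodesic submanifolds of real codimension two, called {\em hyperplanes}, such that the normal planes of two distinct hyperplanes are orthogonal at each common point. Two distinct hyperplanes which meet are said to {\em cross}.
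\end{defn}

We write $Y^\circ$ for the complement of the hyperplanes, choose $o\in Y^\circ$, and set $K=\pi_1(Y^\circ,o)$. A {\em meridian} $\mu_H\in K$ is a loop which runs to a point near a generic point of $H$, circles $H$ once, and returns along the same path. It is unique up to conjugation and inversion. The meridians normally generate $K$, and two crossing hyperplanes have commuting meridians.

The first main result of the paper is the following.

\begin{thm}\label{thm:kernel}
Let $p$ be a prime. Every nontrivial element of $K$ has nontrivial image in a finite $p$-group quotient of $K$.
\end{thm}

The proof is given in Section \ref{subsec:proofkernel}. We record an elementary fact for later use.

\begin{lem}\label{lem:helly}
Three hyperplanes which pairwise cross have a common point.
\end{lem}

\begin{proof}
Let $H_1$ and $H_2$ cross, let $x\in H_2$, and let $x'$ be the point of $H_1\cap H_2$ nearest to $x$. The geodesic $[x',x]$ lies in $H_2$ and is perpendicular to $H_1\cap H_2$. By orthogonality it is perpendicular to $H_1$. Thus the nearest point projection to $H_1$ maps $H_2$ into $H_1\cap H_2$. The same holds for $H_3$, so a point of $H_2\cap H_3$ is mapped into $H_1\cap H_2\cap H_3$.
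\end{proof}

\subsection{Standard covers and their geodesics}

Let $y\in Y$, and let $H_1,\dots,H_r$ be the hyperplanes through $y$. There is an orthogonal decomposition $T_yY=\bbR^s\times\bbC^r$ in which $T_yH_i$ is given by the vanishing of the $i$-th complex coordinate. For a small ball $B$ centered at $y$, the exponential map shows that $\pi_1(B\cap Y^\circ)=\bbZ^r$, with a basis of meridians $\mu_1,\dots,\mu_r$.

\begin{defn}[{\cite[Section 3]{All00}}]
A connected covering $Z^\circ\to Y^\circ$ is {\em standard} if, for every such ball, each component of the preimage of $B\cap Y^\circ$ corresponds to a subgroup $\langle\mu_1^{n_1},\dots,\mu_r^{n_r}\rangle$ with $n_i\in\{1,2,\dots,\infty\}$. Here $\mu^\infty$ means $1$. The metric completion $Z$ of $Z^\circ$ is called a {\em standard branched cover}, and the $n_i$ are its {\em indices} at the corresponding point over $y$.
\end{defn}

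The universal covering is standard with all indices infinite, since the linking numbers with the $H_i$ show that $\bbZ^r$ injects into $K$. We use the following result.

\begin{thm}[{\cite[Section 3]{All00}}]\label{thm:allcock}
Every standard branched cover of $Y$, with finite or infinite indices, is locally $\mathrm{CAT}(0)$.
\end{thm}

The map $\pi_1(Z^\circ)\to\pi_1(Z)$ is onto. Indeed, small balls in $Z$ are contractible and their intersections with $Z^\circ$ are dense and connected, so any loop can be pushed into $Z^\circ$. In particular, the completion $\hat Z$ of the universal covering is simply connected. A simply connected standard branched cover is $\mathrm{CAT}(0)$ by the Cartan--Hadamard theorem \cite[II.4.1]{BH99}.

Let $C_n$ be the flat cone of total angle $2\pi n$. Let $z\in Z$ lie over $y$, with indices $n_1,\dots,n_r$. The exponential map at $y$ lifts to a homeomorphism from a small ball about the apex of the {\em model cone}
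\[
C=\bbR^s\times C_{n_1}\times\dots\times C_{n_r}
\]
onto a ball about $z$. It preserves the distance from the center, and its bi-Lipschitz constant tends to $1$ with the radius. We call the image of an initial segment of a ray a {\em radial segment}.

\begin{lem}\label{lem:geodesic}
Let $Z$ be a simply connected standard branched cover.
\par (a). Every geodesic issuing from $z$ begins with a radial segment. Consequently, every geodesic segment in $Z$ is a finite concatenation of pieces which project isometrically onto geodesic segments of $Y$.
\par (b). Two radial segments at $z$, with unit directions $\xi=(\xi_0,\dots,\xi_r)$ and $\eta=(\eta_0,\dots,\eta_r)$ in $C$, form a geodesic if and only if the following holds. We have $\xi_0=-\eta_0$, and for each $i\ge1$ we have $|\xi_i|=|\eta_i|$; if this number is nonzero, the arguments of $\xi_i$ and $\eta_i$ are at distance at least $\pi$ in $\bbR/2\pi n_i\bbZ$.
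\end{lem}

\begin{proof}
(a). The projection to $Y$ does not increase lengths, and near $z$ it preserves the distance from $z$. So it maps an initial part of the geodesic onto a geodesic issuing from $y$. The preimage in $C$ of an open ray is a discrete union of open rays, and the initial part lies in one of them by continuity. The second assertion follows by compactness.

(b). In a $\mathrm{CAT}(0)$ space, two geodesics issuing from $z$ form a geodesic exactly when their Alexandrov angle is $\pi$. By the bi-Lipschitz estimate this angle equals the angle in $C$. A path in a product is a geodesic exactly when its components are geodesics of constant speed, which is the stated condition.
\end{proof}

\subsection{Cyclic covers branched along a wall}

In this subsection we assume that
\begin{itemize}
\item $Z$ is a simply connected standard branched cover of finite degree.
\end{itemize}
A {\em wall} of $Z$ is a connected component of the preimage of a hyperplane. In a model cone which meets it, a wall is the subcone where one factor $C_{n_i}$ is replaced by its apex.

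\begin{lem}\label{lem:wall}
Let $W$ be a wall. Then $\pi_1(Z\setminus W)$ is infinite cyclic, generated by a small loop around $W$.
\end{lem}

\begin{proof}
We first show that $W$ is convex. It is closed in the proper space $Z$ and is connected by rectifiable paths, so any two of its points are joined by a path $\sigma$ which is shortest in $W$. Let $w$ be an interior point of $\sigma$. The radial segment from $w$ to a nearby point of $W$ lies in $W$. Hence $\sigma$ consists near $w$ of two geodesics of $Z$, which are radial by Lemma \ref{lem:geodesic} (a). Their angle is $\pi$, since otherwise a segment in the convex subcone corresponding to $W$ would give a shortcut in $W$. Thus $\sigma$ is a local geodesic of $Z$, and therefore a geodesic \cite[II.1.4]{BH99}.

Next, a geodesic which begins with a nondegenerate segment in $W$ remains in $W$. Indeed, at a point of exit we would have $\xi_i=0$ and $\eta_i\ne0$, contrary to Lemma \ref{lem:geodesic} (b).

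Choose $x\in W$ on no other wall. For $z\notin W$, the two facts show that $[x,z]$ meets $W$ only at $x$. Hence the geodesic contraction toward $x$ deforms any compact subset of $Z\setminus W$, inside $Z\setminus W$, into a small ball $B$ about $x$. It also preserves $B\setminus W$. Therefore $B\setminus W\to Z\setminus W$ is a weak homotopy equivalence, and $B\setminus W$ is homotopy equivalent to a circle.
\end{proof}

\begin{prop}\label{prop:cyclic}
For every wall $W$ there is a regular covering $Z'^{\circ}\to Z^\circ$ of degree $p$ whose completion $Z'$ is a simply connected standard branched cover of $Y$. The index along $W$ is multiplied by $p$, and the other indices are unchanged.
\end{prop}

\begin{proof}
Take the $p$-fold cyclic covering of $Z\setminus W$ given by Lemma \ref{lem:wall}, and restrict it to $Z^\circ$. Over a model cone which misses $W$ it is trivial. Over a model cone which meets $W$ it replaces the corresponding factor $C_{n_i}$ by $C_{pn_i}$. So it is standard, with the stated indices.

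Let $W'\subset Z'$ be the preimage of $W$. The group $\pi_1(Z'\setminus W')$ is generated by a small loop around $W'$, which is trivial in $Z'$. This group maps onto $\pi_1(Z')$, because $\pi_1(Z'^\circ)$ does. Hence $Z'$ is simply connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}\label{subsec:proofkernel}

Let $\gamma\in K\setminus\{1\}$, let $\hat o\in\hat Z$ be the base point, and let $\sigma$ be the geodesic from $\hat o$ to $\gamma\hat o$. Subdivide $\sigma$ as in Lemma \ref{lem:geodesic} (a), at points $b_1,\dots,b_m$. At each $b_l$ and for each $i$ with $\xi_i\ne0$, the arguments of $\xi_i$ and $\eta_i$ are at some finite distance $\theta_{l,i}\ge\pi$ in $\bbR$. Choose $n$ with $2\pi n\ge\theta_{l,i}+\pi$ for all $l$ and $i$.

We build a tower of based covers $Y=Z_0\leftarrow Z_1\leftarrow\cdots$, each receiving a map from $\hat Z$. If some index of $Z_j$ at the image of some $b_l$ is less than $n$, we apply Proposition \ref{prop:cyclic} to the corresponding wall to get $Z_{j+1}$. Indices never decrease, and only finitely many are involved. So the process stops at some $Z_J$.

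Each piece of $\sigma$ maps to a geodesic of $Z_J$, since it projects isometrically to $Y$. At the image of $b_l$ all indices are at least $n$, so the arguments are still at distance at least $\pi$. By Lemma \ref{lem:geodesic} (b), the image of $\sigma$ is a nonconstant local geodesic. Since $Z_J$ is $\mathrm{CAT}(0)$, its end points are distinct. This means that $\gamma\notin\pi_1(Z_J^\circ)$.

Each $\pi_1(Z_{j+1}^\circ)$ is normal of index $p$ in $\pi_1(Z_j^\circ)$. It follows that the intersection of the conjugates of $\pi_1(Z_J^\circ)$ in $K$ has $p$-power index. This proves Theorem \ref{thm:kernel}. \qed

\begin{rem}
Opening a loop in a tower of cyclic covers is an old idea, used for surface groups by Hempel \cite{Hem72}. What is needed here is that the covers remain simply connected, so that a local geodesic cannot close up.
\end{rem}

\section{A criterion for residual finiteness}

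\subsection{Finite covers and assumptions}

Let $\Lambda$ be a finitely generated, residually finite group of isometries of $Y$. We suppose that it acts freely and properly discontinuously, and preserves $\cA$ with finitely many orbits. For a normal subgroup $N\subset\Lambda$ of finite index, we set
\[
M_N=N\backslash Y,\qquad X_N=N\backslash Y^\circ,\qquad \Gamma_N=\pi_1(X_N),\qquad V_N=N\backslash\cA.
\]
Thus $K\subset\Gamma_N$ and $\Gamma_N/K=N$. For $v\in V_N$, let $D_v\subset M_N$ be the image of a hyperplane in the orbit $v$. All cohomology in this section is taken over $k=\bbF_2$.

\begin{ass}\label{ass:main}
There is a normal subgroup $N_0$ of finite index, no element of which carries a hyperplane to one that crosses it. The normal subgroups of $\Lambda$ of finite index contained in $N_0$, which we call {\em levels}, have the following properties.
\begin{itemize}
\item[(S1).] Any two disjoint hyperplanes have disjoint images in $M_N$ for some level $N$.
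\item[(S2).] For every level $N$ there is a level $N'\subset N$ such that, for distinct $u,v\in V_{N'}$, the image of $D_u\cap D_v$ in $M_N$ is connected or empty.
\item[(S3).] For every level $N$ there is a level $N'\subset N$ such that, whenever three distinct $D_v\subset M_{N'}$ pairwise meet, their images in $M_N$ have a common point.
\item[(C).] For every level $N$, each class in $H^2(M_N)$ and each class in $H^1(\bigsqcup_{v\in V_N}D_v)$ pulls back to zero at some deeper level.
\end{itemize}
\end{ass}

At every level the $D_v$ are embedded and have normal crossings. The second main result is as follows.

\begin{thm}\label{thm:criterion}
Under Assumption \ref{ass:main}, the group $\pi_1(\Lambda\backslash Y^\circ)$ is residually finite.
\end{thm}

The proof occupies the rest of this section. All direct limits are taken over the levels.

\subsection{Partially commutative words}

Let $\mathcal G_N$ be the graph with vertex set $V_N$ in which distinct $u,v$ are adjacent when $D_u$ meets $D_v$. Consider the monoid generated by $V_N$ with the relations $uv=vu$ for adjacent $u,v$. Let $W_{N,c}$ be its set of elements of length $c$; this set is empty for $c<0$. An {\em $i$-clique} is a set of $i$ pairwise adjacent vertices.

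Let $C^i_{N,c}$ be the space of $k$-valued functions of pairs $(w,\tau)$, where $w\in W_{N,c}$ and $\tau$ is an $i$-clique. Define
\begin{equation}\label{eq:delta}
\delta:C^i_{N,c}\to C^{i+1}_{N,c-1},\qquad (\delta\phi)(w,\tau)=\sum_{v\in\tau}\phi(wv,\tau\setminus\{v\}).
\end{equation}
For $N'\subset N$, the map $V_{N'}\to V_N$ sends adjacent vertices to distinct adjacent vertices. So functions can be pulled back, compatibly with $\delta$. We set $C^i_c=\varinjlim C^i_{N,c}$. Note that $C^i_c=C^0_c\otimes C^i_0$.

The next lemma is the classical exactness of the Koszul complex of a partially commutative monoid \cite{CF69,Fro75}.

\begin{lem}\label{lem:koszul}
For $c\ge0$, the following sequence is exact:
\[
0\longrightarrow C^0_{c+1}\xrightarrow{\ \delta\ } C^1_{c}\xrightarrow{\ \delta\ } C^2_{c-1}\xrightarrow{\ \delta\ } C^3_{c-2}.
\]
\end{lem}

\begin{proof}
It is enough to work at one level. The sequence is a direct sum over the product $m=w\prod_{v\in\tau}v\in W_{N,c+1}$. The monoid is cancellative, and the letters with which $m$ can end form a nonempty clique $L$. The pairs $(w,\tau)$ with product $m$ correspond bijectively to the subsets $\tau\subset L$. Hence each summand is the beginning of the augmented cochain complex of a simplex.
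\end{proof}

\subsection{Cohomology in the limit}

Near a generic point of $D_\tau=\bigcap_{v\in\tau}D_v$, the space $X_N$ is homotopy equivalent to a torus of dimension $|\tau|$, which we call a {\em local torus of type $\tau$}. Its fundamental group is generated by commuting meridians $\mu_v$, $v\in\tau$. We set $\bH^i=\varinjlim H^i(X_N)$.

\begin{lem}\label{lem:limit}
Evaluation on meridians gives an isomorphism $\bH^1\to C^1_0$. Evaluation on local $2$-tori gives an injection $\bH^2\to C^2_0$.
\end{lem}

\begin{proof}
The Leray spectral sequence of the inclusion $X_N\subset M_N$ has
\[
E_2^{a,b}=\bigoplus_{|\tau|=b}H^a(D_\tau),\qquad D_\emptyset=M_N.
\]
It is compatible with passage to deeper levels, and its edge maps $H^b(X_N)\to E_2^{0,b}$ are the evaluations on local tori. In the limit, $E_2^{2,0}$ and $E_2^{1,1}$ vanish by (C). The term $E_2^{1,0}$ also vanishes, since a class in $H^1(M_N)$ dies in a double cover. Hence $\bH^1\cong\varinjlim E_2^{0,1}=C^1_0$, and $\bH^2$ injects into $\varinjlim E_2^{0,2}$.

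An element of $E_2^{0,2}$ is a locally constant function on the disjoint union of the $D_u\cap D_v$. By (S2), its pullback to a suitable deeper level depends only on $\{u,v\}$. Thus $\varinjlim E_2^{0,2}=C^2_0$.
\end{proof}

\subsection{Polynomial functions and their symbols}

Let $I_N$ be the augmentation ideal of $k\Gamma_N$. Let $P_{N,c}$ be the space of functions $f:\Gamma_N\to k$ whose linear extension vanishes on $I_N^{c+1}$, with $P_{N,c}=0$ for $c<0$. It is a $\Gamma_N$-module by $(gf)(h)=f(hg)$. It has finite dimension, because $H^1(X_N)$ does. The quotient
\[
\gr_{N,c}=P_{N,c}/P_{N,c-1}=(I_N^c/I_N^{c+1})^*
\]
is a trivial module.

\begin{defn}
The {\em symbol} of $f\in P_{N,c}$ is the function $s(f)\in C^0_{N,c}$ given by
\[
s(f)(v_1\cdots v_c)=f\bigl((\mu_{v_1}-1)\cdots(\mu_{v_c}-1)\bigr).
\]
\end{defn}

The class of $\mu_v-1$ in $I_N/I_N^2$ does not depend on the choice of the meridian, and adjacent vertices have commuting meridians. So the symbol is well defined. It depends only on the class of $f$ in $\gr_{N,c}$, and it satisfies
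\begin{equation}\label{eq:symbol}
s\bigl((\mu_v-1)f\bigr)(w)=s(f)(wv)\qquad(w\in W_{N,c-1}).
\end{equation}

Restriction of functions to $\Gamma_{N'}$ corresponds to pullback of symbols. Setting $\gr_c=\varinjlim\gr_{N,c}$, we obtain a map $s:\gr_c\to C^0_c$. This map is injective. Indeed, $\gr_{N,c}$ embeds in $H^1(X_N)^{\otimes c}$ by duality, and $\bH^1$ is detected by meridians by Lemma \ref{lem:limit}.

The following proposition is the key step.

\begin{prop}\label{prop:symbol}
For every $c\ge0$, the map $s:\gr_c\to C^0_c$ is bijective.
\end{prop}

\begin{proof}
Write $\bH^i(P_c)=\varinjlim H^i(X_N;P_{N,c})$, and similarly $\bH^i(\gr_c)$. Since the modules $\gr_{N,c}$ are trivial, we have $\bH^i(\gr_c)=\gr_c\otimes\bH^i$. By Lemma \ref{lem:limit} and the injectivity of $s$, there are injections
\begin{equation}\label{eq:inj}
\bH^i(\gr_c)\longrightarrow C^i_c\qquad(i=1,2).
\end{equation}
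We prove the following two statements by simultaneous induction.
\begin{itemize}
\item[$(A_c)$] The map $s:\gr_c\to C^0_c$ is onto.
\item[$(B_c)$] The map $\bH^2(P_c)\to\bH^2(\gr_c)$ is injective.
\end{itemize}
The statements $(A_0)$ and $(B_{-1})$ are trivial. Let $c\ge0$, and assume $(A_c)$ and $(B_{c-1})$. By $(A_c)$, the map \eqref{eq:inj} identifies $\bH^1(\gr_c)$ with $C^1_c$. So we have an exact sequence
\begin{equation}\label{eq:long}
\bH^1(P_c)\longrightarrow C^1_c\xrightarrow{\ \partial\ }\bH^2(P_{c-1})\longrightarrow\bH^2(P_c)\longrightarrow\bH^2(\gr_c).
\end{equation}
By $(B_{c-1})$ and \eqref{eq:inj}, we also have an injection $\kappa:\bH^2(P_{c-1})\to C^2_{c-1}$.

\underline{$\bullet$ The identities $\kappa\partial=\delta$ and $\delta\kappa=0$.}
On a local torus of type $\tau$, a cochain with values in a module is a family $(f_\rho)$ indexed by the subsets $\rho\subset\tau$. Its coboundary is
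\begin{equation}\label{eq:torus}
(df)_\rho=\sum_{v\in\rho}(\mu_v-1)f_{\rho\setminus\{v\}}.
\end{equation}
By \eqref{eq:symbol}, this becomes \eqref{eq:delta} on taking symbols.

The map $\kappa\partial$ is computed on a local $2$-torus by lifting a $1$-cocycle with values in $\gr_{N,c}$ to $P_{N,c}$, applying \eqref{eq:torus}, and taking the symbol. Hence $\kappa\partial=\delta$.

Now let $\zeta\in\bH^2(P_{c-1})$. Represent it at a level $N$ so deep that its symbols on local $2$-tori depend only on their types. They define a representative $\psi\in C^2_{N,c-1}$ of $\kappa(\zeta)$. Let $\tau$ be a $3$-clique with $D_\tau\ne\emptyset$. The restriction of $\zeta$ to a local $3$-torus of type $\tau$ is represented by a cocycle, so \eqref{eq:torus} gives $(\delta\psi)(w,\tau)=0$ for all $w$. By (S3), every $3$-clique at a suitable deeper level lies over such a $\tau$. Thus $\delta\psi$ vanishes at that level, and $\delta\kappa=0$.

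\underline{$\bullet$ Proof of $(B_c)$.}
By Lemma \ref{lem:koszul} and the two identities,
\[
\operatorname{im}\kappa\subset\ker(\delta|_{C^2_{c-1}})=\delta(C^1_c)=\kappa(\operatorname{im}\partial).
\]
Since $\kappa$ is injective, $\partial$ is onto. Now $(B_c)$ follows from \eqref{eq:long}.

\underline{$\bullet$ Proof of $(A_{c+1})$.}
Let $\phi\in C^0_{c+1}$. Then $\kappa\partial\delta\phi=\delta\delta\phi=0$, so $\partial\delta\phi=0$. By \eqref{eq:long}, at some level $N$ there is a $1$-cocycle $z:\Gamma_N\to P_{N,c}$ with
\[
s\bigl(z(\mu_v)\bigr)(w)=(\delta\phi)(w,\{v\})=\phi(wv).
\]
Put $f(g)=z(g)(1)$. The cocycle identity $z(hg)=z(h)+hz(g)$ gives $f(hg)=f(h)+z(g)(h)$. In other words, $(g-1)f=z(g)\in P_{N,c}$ for all $g$. Therefore $f\in P_{N,c+1}$, and $s(f)=\phi$ by \eqref{eq:symbol}.
\end{proof}

\begin{rem}
The induction is a form of the familiar relation between low degree cohomology, Koszul algebras, and nilpotent quotients \cite{Sta65,PV95}. Here it need not work at any single level. We use it only in the limit, where the cohomology of $M_N$ in degrees one and two has disappeared.
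\end{rem}

\subsection{Proof of Theorem \ref{thm:criterion}}

Since $\Lambda$ is residually finite, it is enough to treat an element $\gamma\in K\setminus\{1\}$. Let $J$ be the augmentation ideal of $kK$. The augmentation ideal of a finite $2$-group over $k$ is nilpotent. So Theorem \ref{thm:kernel} with $p=2$ gives some $c\ge1$ with $\gamma-1\in J^c\setminus J^{c+1}$.

The space $J/J^2$ is spanned by the elements $t_H=\mu_H-1$, and $t_Ht_{H'}\equiv t_{H'}t_H$ modulo $J^3$ when $H$ and $H'$ cross. Consider the monoid generated by $\cA$ in which crossing hyperplanes commute. We can write
\[
\gamma-1\equiv t_{w_1}+\dots+t_{w_l}\pmod{J^{c+1}},\qquad l\ge1,
\]
where $w_1,\dots,w_l$ are distinct elements of length $c$ of this monoid, and $t_w$ denotes the corresponding product of the $t_H$.

Only finitely many hyperplanes occur in these words. Crossing hyperplanes have distinct adjacent images at every level. By (S1) there is a level $N$ at which those of our hyperplanes that are disjoint have distinct, nonadjacent images. Hence the images of $w_1,\dots,w_l$ in $W_{N,c}$ are distinct.

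Let $\phi\in C^0_{N,c}$ be the characteristic function of the image of $w_1$. By Proposition \ref{prop:symbol}, there are a level $N'\subset N$ and a function $f\in P_{N',c}$ whose symbol is the pullback of $\phi$. Since $J\subset I_{N'}$, we obtain
\[
f(\gamma-1)=\phi(w_1)+\dots+\phi(w_l)=1.
\]
Thus $\gamma\ne1$ in the finite ring $k\Gamma_{N'}/I_{N'}^{c+1}$. So $\gamma$ lies outside a subgroup of finite index of $\Gamma_{N'}$, which in turn has finite index in $\pi_1(\Lambda\backslash Y^\circ)$. This proves Theorem \ref{thm:criterion}. \qed

\begin{rem}
Condition (C) cannot be dropped. In Toledo's examples \cite{Tol93} the hyperplanes are disjoint and their stabilizers are separable, so the other conditions hold.
\end{rem}

\section{Hyperbolic manifolds and orbifold braid groups}

\subsection{Closed manifolds of negative curvature}

A subset of a group is {\em separable} if it is closed in the profinite topology. For the notion of a {\em good} group see \cite[I.2.6]{Ser97}. We need only the following consequence of goodness: if $N$ has finite index, then every class in $H^2(N;\bbF_2)$ vanishes on some subgroup of finite index.

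\begin{thm}\label{thm:hyperbolic}
Let $M=\Lambda\backslash Y$ be a closed manifold of negative curvature, and let $S\subset M$ be the image of a $\Lambda$-invariant orthogonal arrangement. Suppose that $\Lambda$ is good and that its quasiconvex subgroups are separable. Then $\pi_1(M\setminus S)$ is residually finite.

In particular, this holds for every $S$ if $\Lambda$ is virtually compact special, for example if $M$ is a closed arithmetic real hyperbolic manifold of simplest type.
\end{thm}

\begin{proof}
Virtually compact special hyperbolic groups are good \cite{Sch14}, and their quasiconvex subgroups are separable \cite{HW08}. The arithmetic groups in the statement are virtually compact special \cite{BHW11,HW12}. So it remains to prove the first assertion, by checking Assumption \ref{ass:main}.

The group $\Lambda$ is residually finite, because the trivial subgroup is quasiconvex. By compactness and local finiteness, there are finitely many orbits of hyperplanes and of crossing pairs. The stabilizer $A_H$ of a hyperplane acts cocompactly on it, so $A_H$ and its subgroups of finite index are quasiconvex. Let $\lk(H)$ be the set of hyperplanes crossing $H$. It consists of finitely many orbits of any subgroup of finite index in $A_H$.

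Call $\Omega\subset\cA$ {\em closed} if for every $H\notin\Omega$ there is a normal subgroup $N$ of finite index with $NH\cap\Omega=\emptyset$. Finite unions of closed sets are closed. By a theorem of Minasyan \cite{Min06}, if all quasiconvex subgroups of a hyperbolic group are separable, then so are all finite products of them. Applying this to $B_2B_1A_H$, we see that
\begin{equation}\label{eq:closed}
B_2B_1H\ \text{ is closed for all quasiconvex subgroups }B_1,B_2\subset\Lambda.
\end{equation}
Below we choose normal subgroups for one hyperplane, or one crossing pair, at a time. By normality and the finiteness of the number of orbits, a single subgroup then works for all of them.

\underline{$\bullet$ The subgroup $N_0$ and (S1).}
By \eqref{eq:closed}, the sets $\lk(H)$ and $\{H\}\cup\lk(H)$ are closed. The first does not contain $H$, which gives $N_0$. The second contains no hyperplane disjoint from $H$, which gives (S1).

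\underline{$\bullet$ Condition (S2).}
Let $H$ and $H'$ cross, and put $B=A_H\cap N$. The set $\lk(H)\setminus BH'$ is a finite union of $B$-orbits. It is therefore closed, and there is $N'\subset N$ with $N'H'\cap\lk(H)\subset BH'$. The intersection of the images of $H$ and $H'$ in $M_{N'}$ is covered by the sets $H\cap H''$ with $H''\in N'H'\cap\lk(H)$. Each of them is a $B$-translate of $H\cap H'$. So the image of this intersection in $M_N$ is the image of the convex set $H\cap H'$.

\underline{$\bullet$ Condition (S3).}
Let $H_1$ and $H_2$ cross, and put $B_i=A_{H_i}\cap N$. Let $R_i$ be a finite set of representatives of the $B_i$-orbits in $\lk(H_i)$. By \eqref{eq:closed}, there is $N'\subset N$ such that, for all $L_1\in R_1$ and $L_2\in R_2$,
\[
N'L_2\cap B_2B_1L_1\ne\emptyset\quad\Longrightarrow\quad L_2\in B_2B_1L_1.
\]
Suppose that the image of $H_3$ in $M_{N'}$ meets the images of $H_1$ and $H_2$ and differs from both. Then $N'H_3$ contains hyperplanes $a_1L_1$ and $a_2L_2$ with $a_i\in B_i$ and $L_i\in R_i$. Hence $a_2^{-1}a_1L_1\in N'L_2$, and so $L_2=b_2b_1L_1$ for some $b_i\in B_i$. The hyperplane $b_1L_1=b_2^{-1}L_2$ belongs to $NH_3$ and crosses both $H_1$ and $H_2$. By Lemma \ref{lem:helly}, the three have a common point.

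\underline{$\bullet$ Condition (C).}
The assertion for $H^2(M_N)=H^2(N;\bbF_2)$ follows from goodness. Let $B$ be the intersection of the subgroups of index at most two in $A_H\cap N$. It has finite index in $A_H$ and is separable in $\Lambda$. So there is $N'\subset N$ with $A_H\cap N'\subset B$. This kills the first cohomology of the image $(A_H\cap N)\backslash H$ of $H$.

Theorem \ref{thm:criterion} now applies.
\end{proof}

\begin{rem}\label{rem:complex}
The first assertion applies verbatim to a closed complex hyperbolic manifold whose lattice is good and has separable quasiconvex subgroups. We do not know whether any lattice in $\mathrm{PU}(n,1)$ with $n\ge2$ has these properties. For such manifolds, Theorem \ref{thm:kernel} is unconditional and Theorem \ref{thm:hyperbolic} is conditional.
\end{rem}

\subsection{Orbifold braid groups on two strands}

Let $\Sigma$ be a connected orientable surface of finite type, and let $c_1,\dots,c_m$ be distinct points of $\Sigma$. We denote by $(\Sigma;m)$ the orbifold with a cone point of order two at each $c_j$. Write $F_n$ for the ordered configuration space of $n$ points.

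\begin{defn}[cf. \cite{All02}]
The {\em pure orbifold braid group} $P_n(\Sigma;m)$ is the orbifold fundamental group of the space of ordered $n$-tuples of points of $(\Sigma;m)$ which are distinct in $\Sigma$. Equivalently, it is the quotient of $\pi_1F_n(\Sigma\setminus\{c_1,\dots,c_m\})$ by the squares of the loops $\tau_{ij}$ in which the $i$-th point circles $c_j$.
\end{defn}

The full orbifold braid group contains $P_n(\Sigma;m)$ with index $n!$, so residual finiteness is the same question for both.

\begin{thm}\label{thm:twostrands}
If $\chi(\Sigma)-m/2<0$, then $P_2(\Sigma;m)$ is residually finite.
\end{thm}

Write $(\Sigma;m)=G\backslash\bbH^2$, where $G$ is a finitely generated Fuchsian group whose elliptic elements have order two. We use the letters $L$ and $L'$ for torsion-free normal subgroups of finite index in $G$, and we put $R_L=L\backslash\bbH^2$. The point stabilizers of $G/L$ on the surface $R_L$ have order at most two.

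\begin{lem}\label{lem:fixed}
For every $L$ there is $L'\subset L$ such that, for each elliptic $\iota\in G$, all fixed points of $\iota$ on $R_{L'}$ have the same image in $R_L$.
\end{lem}

\begin{proof}
There are finitely many conjugacy classes of elliptic elements, so we may fix $\iota$. Let $x_0\in\bbH^2$ be its fixed point, and put $P=\langle\iota\rangle L$. Let $e_0=\iota,e_1,\dots,e_r$ be the elliptic generators in a standard presentation of $P$. They correspond to the fixed points of $\iota$ on $R_L$.

We claim that there is a homomorphism $\psi$ from $P$ to a finite group with $\psi(e_0)=1$ and $\psi(e_j)\ne1$ for all $j\ge1$. If $R_L$ is not compact, then $P$ is a free product of cyclic groups, and we can map to $\bbZ/2$. If $R_L$ is compact, then $r$ is odd by the Riemann--Hurwitz formula. For $r\ge3$, send $e_1,e_2,e_3$ to the three involutions of $(\bbZ/2)^2$ and the remaining $e_j$, $j\ge4$, to one of them. For $r=1$, the quotient surface has positive genus, since $R_L$ is not a sphere. Then we map to the dihedral group of order eight, sending $e_1$ to the central involution, which is a commutator.

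Choose $L'\subset L\cap\ker\psi$. Let $x\in\bbH^2$ lie over a fixed point of $\iota$ on $R_{L'}$. Then $x$ is fixed by an element of $L'\iota$. This element is elliptic and is killed by $\psi$, so it is conjugate to $e_0$ in $P$. Hence $x\in Px_0=Lx_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twostrands}]
Let $Y=\bbH^2\times\bbH^2$, and let $\cA$ consist of the graphs $H_g=\{(x,gx)\}$ for $g\in G$. Two distinct graphs $H_g$ and $H_h$ meet exactly when $g^{-1}h$ is elliptic. They then meet in one point, where their tangent planes are the graphs of $dg$ and $-dg$. These are orthogonal complements, so $\cA$ is an orthogonal arrangement.

The configuration orbifold is the quotient of $Y^\circ$ by $G\times G$. Fix $L_0$ and put $\Lambda=L_0\times L_0$. Then $\pi_1(\Lambda\backslash Y^\circ)$ has finite index in $P_2(\Sigma;m)$. The subgroups $N=L\times L$ with $L\subset L_0$ are cofinal among the subgroups of finite index. For them, $M_N=R_L\times R_L$ and $V_N=G/L$, and $D_g$ is the graph of $g$ acting on $R_L$.

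Since $L_0$ is torsion-free, we may take $N_0=\Lambda$. If $H_g$ and $H_h$ are disjoint, then $g^{-1}h$ has infinite order, and we can choose $L$ with $(g^{-1}h)^2\notin L$. Then $g^{-1}h$ has no fixed point on $R_L$, which proves (S1).

The intersection of distinct $D_g$ and $D_h$ is identified with the fixed point set of $g^{-1}h$. If it is nonempty, then $g^{-1}h$ acts as an elliptic element. So (S2) follows from Lemma \ref{lem:fixed}.

For (S3), we show that no three distinct graphs pairwise meet at the level given by Lemma \ref{lem:fixed}. Otherwise there are elliptic elements with $\iota_1\iota_2\iota_3\in L'$. Then $\iota_1$ and $\iota_2$ commute modulo $L'$, so $\iota_2$ permutes the fixed points of $\iota_1$ on $R_{L'}$. It therefore fixes their common image in $R_L$. The stabilizer of that image has order two, so $\iota_1\equiv\iota_2$ modulo $L$. This gives $\iota_3\in L$, a contradiction.

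Finally, every class in $H^1(R_L;\bbF_2)$ or $H^2(R_L;\bbF_2)$ dies in a finite cover. Together with the K\"unneth formula, this proves (C). We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Orbifold braid groups with two cone points}

We now let the cone points move as well, which allows us to exchange their role with that of the strands. For one cone point in the plane, this is Brieskorn's fibration of the reflection arrangement of type $D$ \cite{Bri73}.

\begin{thm}\label{thm:twocones}
If $\Sigma$ is not the sphere, then $P_n(\Sigma;2)$ is residually finite for every $n\ge3$.
\end{thm}

\begin{proof}
Denote the points of $F_{n+2}(\Sigma)$ by $(z_1,\dots,z_n,c_1,c_2)$. Let $\Pi$ be the quotient of $\pi_1F_{n+2}(\Sigma)$ by the squares of the meridians of the diagonals $z_i=c_j$.

Forgetting the $z_i$ is a fibre bundle over $F_2(\Sigma)$, and the base is aspherical \cite{FN62}. So the group $\pi_1F_n(\Sigma\setminus\{c_1,c_2\})$ of the fibre injects, and it contains the meridians $\tau_{ij}$. The monodromy is induced by orientation preserving homeomorphisms of $\Sigma$ which fix $c_1$ and $c_2$. It therefore preserves the conjugacy class of each $\tau_{ij}$ in the group of the fibre. Hence the $\tau_{ij}^2$ have the same normal closure in that group as in $\pi_1F_{n+2}(\Sigma)$. We obtain the first of the exact sequences
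\begin{gather*}
1\longrightarrow P_n(\Sigma;2)\longrightarrow\Pi\longrightarrow\pi_1F_2(\Sigma)\longrightarrow1,\\
1\longrightarrow P_2(\Sigma;n)\longrightarrow\Pi\longrightarrow\pi_1F_n(\Sigma)\longrightarrow1.
\end{gather*}
The second follows in the same way by forgetting the $c_j$. Its kernel is finitely generated. It is residually finite by Theorem \ref{thm:twostrands}, since $\chi(\Sigma)-n/2<0$.

We use the following standard fact. Let $E/A=Q$, where $A$ is finitely generated and residually finite, and $Q$ is a finitely generated free group or the group of a closed orientable surface. Then $E$ is finitely generated and residually finite. To see this, divide by characteristic subgroups of finite index in $A$, so that we may suppose $A$ finite. The centralizer of $A$ has finite index in $E$ and is a finite central extension of a subgroup of finite index in $Q$. Its class in $H^2$ dies on a further subgroup of finite index. So $E$ has a subgroup of finite index which embeds in $Q$.

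By \cite{FN62}, the group $\pi_1F_n(\Sigma)$ has a finite normal series whose factors are groups $Q$ of this kind. Applying the fact repeatedly to the second sequence, we see that $\Pi$ is residually finite. By the first sequence, so is its subgroup $P_n(\Sigma;2)$.
\end{proof}

We close with the case that remains. With three or more strands, or with cone points of higher order, the diagonals no longer form an orthogonal arrangement, and the argument of Section 2 does not apply. We nevertheless expect the following.

\begin{conj}
The braid groups of every orientable hyperbolic $2$-orbifold of finite type are residually finite.
\end{conj}

\begin{thebibliography}{BHW11}
\small

\bibitem[All00]{All00}
D. Allcock, {\em Asphericity of moduli spaces via curvature}, J. Differential Geom. {\bf 55} (2000), 441--451.

\bibitem[All02]{All02}
D. Allcock, {\em Braid pictures for Artin groups}, Trans. Amer. Math. Soc. {\bf 354} (2002), 3455--3474.

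\bibitem[ACT02]{ACT02}
D. Allcock, J. A. Carlson and D. Toledo, {\em Orthogonal complex hyperbolic arrangements}, Contemp. Math. {\bf 312} (2002), 1--8.

\bibitem[Bel12a]{Bel12a}
I. Belegradek, {\em Complex hyperbolic hyperplane complements}, Math. Ann. {\bf 353} (2012), 545--579; arXiv:0711.5001.

\bibitem[Bel12b]{Bel12b}
I. Belegradek, {\em Rigidity and relative hyperbolicity of real hyperbolic hyperplane complements}, Pure Appl. Math. Q. {\bf 8} (2012), 15--51.

\bibitem[BHW11]{BHW11}
N. Bergeron, F. Haglund and D. T. Wise, {\em Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. {\bf 83} (2011), 431--448.

\bibitem[BH99]{BH99}
M. R. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer-Verlag, 1999.

\bibitem[Bri73]{Bri73}
E. Brieskorn, {\em Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp. 401, Lecture Notes in Math. {\bf 317}, Springer-Verlag, 1973.

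\bibitem[CF69]{CF69}
P. Cartier and D. Foata, {\em Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. {\bf 85}, Springer-Verlag, 1969.

\bibitem[FN62]{FN62}
E. Fadell and L. Neuwirth, {\em Configuration spaces}, Math. Scand. {\bf 10} (1962), 111--118.

\bibitem[Fle23]{Fle23}
J. Flechsig, {\em Braid groups and mapping class groups for 2-orbifolds}, preprint, 2023.

\bibitem[Fr\"o75]{Fro75}
R. Fr\"oberg, {\em Determination of a class of Poincar\'e series}, Math. Scand. {\bf 37} (1975), 29--39.

\bibitem[GT87]{GT87}
M. Gromov and W. Thurston, {\em Pinching constants for hyperbolic manifolds}, Invent. Math. {\bf 89} (1987), 1--12.

\bibitem[HW08]{HW08}
F. Haglund and D. T. Wise, {\em Special cube complexes}, Geom. Funct. Anal. {\bf 17} (2008), 1551--1620.

\bibitem[HW12]{HW12}
F. Haglund and D. T. Wise, {\em A combination theorem for special cube complexes}, Ann. of Math. {\bf 176} (2012), 1427--1482.

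\bibitem[Hem72]{Hem72}
J. Hempel, {\em Residual finiteness of surface groups}, Proc. Amer. Math. Soc. {\bf 32} (1972), 323.

\bibitem[Min06]{Min06}
A. Minasyan, {\em Separable subsets of GFERF negatively curved groups}, J. Algebra {\bf 304} (2006), 1090--1100.

\bibitem[Ope26]{Ope26}
OpenAI, {\em A torsion-free hyperbolic group that is not residually finite}, preprint, 2026, github.com/openai/math.

\bibitem[PV95]{PV95}
L. Positselski and A. Vishik, {\em Koszul duality and Galois cohomology}, Math. Res. Lett. {\bf 2} (1995), 771--781.

\bibitem[Sch14]{Sch14}
K. Schreve, {\em The strong Atiyah conjecture for virtually cocompact special groups}, Math. Ann. {\bf 359} (2014), 629--636.

\bibitem[Ser97]{Ser97}
J.-P. Serre, {\em Galois Cohomology}, Springer-Verlag, 1997.

\bibitem[Sta65]{Sta65}
J. Stallings, {\em Homology and central series of groups}, J. Algebra {\bf 2} (1965), 170--181.

\bibitem[ST21]{ST22}
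M. Stover and D. Toledo, {\em Residual finiteness for central extensions of lattices in $\mathrm{PU}(n,1)$ and negatively curved projective varieties}, arXiv:2108.12404.

\bibitem[Tol93]{Tol93}
D. Toledo, {\em Projective varieties with non-residually finite fundamental group}, Publ. Math. IH\'ES {\bf 77} (1993), 103--119.

\end{thebibliography}

\end{document}
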